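\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vout}{V_{\mathrm{out}}}
\newcommand{\VD}{V_{\mathrm{D}}}
\newcommand{\VCP}{V_{\mathrm{CP}}}

\begin{document}

\title{On the optimal distillation and purification of phase-diffused squeezed states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Squeezing that has been degraded by phase diffusion can be partly regained with linear optics, homodyne detection and conditioning. Here we optimize over all such protocols, with any number of copies, arbitrary feedforward and any nonzero success probability. We prove that Gaussian phase noise can never be removed completely. We determine the optimal output variance exactly for weak Gaussian noise and for completely dephased pure states. For strongly squeezed mixed states, an unbalanced eight-port trigger improves on all ancilla-free homodyne protocols and on vacuum projection by an unbounded factor. If the phase distribution has a gap, the original state can be recovered with arbitrary accuracy from a single copy.
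\end{abstract}

\section{Introduction}

Squeezed light is a basic resource of quantum information processing with continuous variables \cite{Braunstein05}. It is most easily manipulated with beam splitters, phase shifters and homodyne detectors. These Gaussian tools have well-known limits. Local Gaussian operations cannot distill entanglement from Gaussian states \cite{Eisert02,Fiurasek02,Giedke02}, and passive Gaussian operations cannot increase the squeezing of Gaussian states \cite{Kraus03}. One remedy is a non-Gaussian operation such as photon subtraction \cite{Grebien22,Fiurasek25}.

If the noise itself is non-Gaussian, then Gaussian operations become useful. This was demonstrated for random displacements \cite{Heersink06} and for phase diffusion \cite{Franzen06}, in the latter case with a variant of the Gaussification protocol \cite{Browne03}. Hage \emph{et al.} \cite{Hage07} superimposed two phase-diffused copies and triggered on an arbitrary quadrature of one output. They discovered that for weak noise the anti-squeezed quadrature is the better trigger, and called this conjugate purification (CP). Marek \emph{et al.} \cite{Marek07} extended the scheme to many copies and derived its asymptotic limit. Gaussification with general Gaussian filters was treated in \cite{Eisert06,Campbell12}. Filip \cite{Filip13} expressed the asymptotic variance for homodyne triggering through the relative concavity of the quadrature distribution, a quantity that has recently been used to characterize non-Gaussian states \cite{Moore26}.

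All these works evaluate particular protocols. The general limit of Jee, Sparaciari and Berta \cite{Jee21} states that the output cannot be more resourceful than the best Gaussian component of the input mixture. Under phase diffusion all components have the original squeezed variance $V_x$, so reasoning of this kind yields only $\Vout\ge V_x$, as already noted in \cite{Hage07}. To our knowledge it has remained open whether $V_x$ can be regained, and whether any of the known protocols is optimal.

In this paper we study the smallest variance $\VD$ that can be approached by \emph{any} passive Gaussian protocol. We first derive an explicit lower bound on $\VD$ which exceeds $V_x$ for every smooth, strictly positive phase distribution. Our main result is the exact value of $\VD$ for Gaussian phase noise below a threshold: no interferometer, trigger or feedforward rule can outperform many-copy CP. We also find $\VD$ exactly for completely dephased pure states. In two further regimes we go beyond the earlier protocols. For strong squeezing, $\VD$ is of order $V_x\ln(1/V_x)$ however large the anti-squeezed variance $V_p$ is, whereas homodyne protocols without vacuum ancillas are limited to order $V_x\ln(V_p/V_x)$. For phase noise with a gap in its support, one copy suffices to approach $V_x$.

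Our bounds use the classical description of Gaussian operations on states with positive Wigner function \cite{Mari12} and the Bayesian Cram\'er--Rao inequality \cite{vanTrees68}. The quantum Fisher information is known to constrain linear optics \cite{Yadin18,Kwon19}. We work instead with the curvature of the logarithm of the Wigner function, which gives bounds for each individual measurement record and hence under any postselection.

Section \ref{sec:protocol} defines the protocols, derives the general bound and proves the optimality of CP. Section \ref{sec:enhancement} treats strong dephasing and the two enhanced trigger strategies. Conclusions are drawn in Section \ref{sec:conclusions}.

\section{The purification/distillation protocol}
\label{sec:protocol}

We set the vacuum variance to one and write $r=(x,p)$. The source emits Gaussian states with variances $V_x<1$ and $V_p\ge1/V_x$. After a phase shift $\phi$, the inverse of the covariance matrix $\gamma(\phi)$ reads
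\begin{equation}
M(\phi)=\begin{pmatrix}a+b\cos2\phi&b\sin2\phi\\ b\sin2\phi&a-b\cos2\phi\end{pmatrix},
\qquad a+b=\frac1{V_x},\quad a-b=\frac1{V_p}.
\end{equation}
The copies suffer independent shifts with distribution $\Phi(\phi)$, and $\langle\cdot\rangle$ denotes the average over $\Phi$. Each copy thus has the Wigner function $W=\langle W_\phi\rangle$, where $W_\phi(r)\propto\exp(-r^TM(\phi)r/2)$. By Gaussian noise we mean $\Phi\propto\exp(-\phi^2/2\sigma^2)$ on the real line.

\subsection{General setup}
\label{sec:setup}

A protocol acts on finitely many copies and vacuum ancillas. It consists of finitely many beam splitters, phase shifts, displacements and homodyne measurements. Each step may depend on earlier outcomes and on random numbers. At the end one mode is either accepted or rejected. Let $\Vout$ be the $x$ variance of the accepted state. We define $\VD$ as the infimum of $\Vout$ over all protocols with nonzero acceptance probability.

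The known asymptotic protocols \cite{Browne03,Marek07,Eisert06,Campbell12} serve as our benchmark, and we recall their performance for symmetric $\Phi$. A real orthogonal interferometer forms the balanced superposition of $N$ copies. Each of the other $N-1$ outputs is mixed with vacuum on a beam splitter of transmittance $1/(1+\eta)$. Then $x$ is measured in transmission and $p$ in reflection, and only outcomes very close to zero are accepted.

This eight-port detector samples the convolution $W_\Gamma$ of $W$ with a Gaussian of covariance $\Gamma=\mathrm{diag}(\eta,1/\eta)$. The added noise is invariant under the interferometer. The convolved Wigner function of the output is therefore proportional to $W_\Gamma(r/\sqrt N)^N$, and by Laplace's method its covariance tends to $[-\nabla^2\ln W_\Gamma(0)]^{-1}$. Here and below $\nabla^2$ denotes the Hessian matrix. The limiting output variance $V_\eta$ obeys
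\begin{equation}
\frac1{V_\eta+\eta}=\frac{\varpi}{V_x+\eta}+\frac{1-\varpi}{V_p+\eta},
\qquad
\varpi=\frac{\Delta_0\langle\Delta^{-3/2}\cos^2\phi\rangle}{\langle\Delta^{-1/2}\rangle},
\label{Veta}
\end{equation}
where $\Delta=\det(\gamma(\phi)+\Gamma)=\Delta_0\cos^2\phi+\Delta_1\sin^2\phi$ and
\[
\Delta_0=(V_x+\eta)(V_p+1/\eta),\qquad \Delta_1=(V_p+\eta)(V_x+1/\eta).
\]
The choice $\eta=1$ is projection onto vacuum. The limits $\eta\to0$ and $\eta\to\infty$ describe triggering on $x$ and CP, respectively,
\begin{equation}
V_0=\frac{\langle\gamma_{xx}^{-1/2}\rangle}{\langle\gamma_{xx}^{-3/2}\rangle},
\qquad
\VCP=\frac{\langle v^{3/2}\rangle}{\langle v^{1/2}\rangle},
\qquad
\frac1{v(\phi)}=M_{xx}=\frac1{V_x}-2b\sin^2\phi .
\label{VCP}
\end{equation}
Each of these variances is an upper bound on $\VD$, and each exceeds $V_x$ whenever there is phase noise.

\subsection{Theoretical description}
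\label{sec:theory}

Since $W$ is positive, we may treat the quadratures $\mathbf r=(r_1,r_2,\dots)$ of all input modes as classical random variables. Passive optics acts on $\mathbf r$ by orthogonal symplectic matrices, and a homodyne detector reads one coordinate and removes its mode. The variance of the accepted ensemble is at least the average of the variances for fixed outcomes and random numbers. It therefore suffices to bound $\Vout$ for one fixed record, and $\E$ denotes the average given this record.

Given the earlier outcomes, each measurement fixes one linear function of $\mathbf r$. The complete record thus fixes $Q\mathbf r$, where $Q$ is the orthogonal projector onto the measured directions. Let $P=1-Q$. On the affine space of fixed $Q\mathbf r$, the joint density of quadratures and phases is proportional to the input density. The output quadrature equals $e\cdot\mathbf r$ plus a constant, where $e=(e_1,e_2,\dots)$ is a unit vector with $Pe=e$.

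The measured quadratures commute, so $Q\Omega Q=0$ for the symplectic form $\Omega$. Hence $Q+\Omega Q\Omega^T\le1$ and
\[
q_j\equiv Q_{x_jx_j}\le P_{p_jp_j}.
\]
For fixed phases, $\mathbf r$ is Gaussian. Its covariance $\Sigma$ is obtained by restricting the inverse input covariance matrix to the range of $P$ and inverting it there. This gives
\begin{equation}
V_xP\le\Sigma\le V_pP,\qquad
\Sigma_{x_jx_j}\ge V_x(1-q_j),\qquad \Sigma_{p_jp_j}\ge V_xq_j .
\label{unc}
\end{equation}

Let $\mathcal W$ be the Wigner function of all inputs and let $\xi$ be a vector with $P\xi=\xi$. Integration by parts along $\xi$ shows that $D_\xi=-\xi\cdot\nabla\ln\mathcal W$ satisfies
\begin{equation}
\E[D_\xi f]=\E[\xi\cdot\nabla f],\qquad
\E[D_\xi^2]=\E[\xi^T(-\nabla^2\ln\mathcal W)\xi].
\label{parts}
\end{equation}
There are no boundary terms, because the densities have Gaussian tails and all our test functions grow at most polynomially. With $\xi=e$ and $f=e\cdot\mathbf r$, the Cauchy--Schwarz inequality yields
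\begin{equation}
\frac1\Vout\le\sum_j\E[e_j^TH(r_j)e_j],\qquad H=-\nabla^2\ln W,
\label{CR}
\end{equation}
where $H$ is replaced by the identity for vacuum modes. Any uniform bound on the single-mode matrix $H$ thus limits all protocols.

We now assume that $\Phi$ is Gaussian, or more generally a strictly positive, twice continuously differentiable periodic density, with $(\ln\Phi)''\ge-1/\sigma^2$. Given $\mathbf r$, the phases are independent with densities proportional to $e^{-U}$, where
\[
U(r,\phi)=-\ln\Phi(\phi)+\tfrac b2\left[(x^2-p^2)\cos2\phi+2xp\sin2\phi\right].
\]
We write $\E_r$ and $\Var_r$ for this conditional mean and variance, and a prime for $\partial_\phi$. Integration by parts gives $\E_r[fU']=\E_rf'$. It follows that $\E_rU'^2=\E_rU''$ and $\Var_rf\ge(\E_rf')^2/\E_rU''$.

A rotation of the axes only shifts the argument of $\Phi$, so it is enough to bound
\[
H_{xx}=a+bF,\qquad F=\alpha-b\Var_r(x\cos2\phi+p\sin2\phi).
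\]
Here $\alpha=\E_r\cos2\phi$. We also define $\beta=\E_r\sin2\phi$, $k=1/(4\sigma^2)$ and $J=\E_rU''/4$. Differentiating $U$, and applying the variance inequality to $f=\sin2\phi$, we obtain
\begin{equation}
J\le k+\tfrac b2[(p^2-x^2)\alpha-2xp\beta],\qquad 1-\alpha^2\ge\frac1{1+J}.
\label{J}
\end{equation}
Suppose that $F>0$, so that $\alpha>0$, and put
\[
y=p\alpha-x\beta,\qquad z=\frac{by^2}{2\alpha},\qquad \tilde k=k-\tfrac12b\alpha x^2 .
\]
The square bracket in (\ref{J}) equals $[y^2-x^2(\alpha^2+\beta^2)]/\alpha$, hence $J\le\tilde k+z$. The variance inequality for $f=x\cos2\phi+p\sin2\phi$ gives
\[
F\le\alpha-\frac{by^2}J\le\alpha\,\frac{\tilde k-z}{\tilde k+z}.
\]
In particular $\tilde k>z$. With $\alpha^2\le(\tilde k+z)/(1+\tilde k+z)$ we find $F^2\le(\tilde k-z)/(1+\tilde k)$, that is,
\begin{equation}
1-F^2\ge\frac{1+z}{1+\tilde k}\ge\frac1{1+k}.
\label{F}
\end{equation}
Thus $F\le(1+4\sigma^2)^{-1/2}$ at every point and in every direction. Inserting this into (\ref{CR}) we arrive at our first result,
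\begin{equation}
\boxed{\;\VD\ge\min\left\{1,\ \Big(a+\frac b{\sqrt{1+4\sigma^2}}\Big)^{-1}\right\}>V_x .\;}
\label{floor}
\end{equation}

As an illustration we take $V_x=0.32$, $V_p=8.5$ and $\sigma=0.17$ from the experiment \cite{Hage07}, for which the dephased variance is $0.55$. The bound (\ref{floor}) equals $0.328$, while an expansion of (\ref{VCP}) in $\sin^2\phi$ gives $\VCP\approx0.330$.

\subsection{Optimality of conjugate purification}
\label{sec:CP}

For weak noise the remaining gap can be closed completely. \emph{For all $V_x<1$ and $V_p\ge1/V_x$ there is a $\sigma_0>0$ such that, for Gaussian noise with $\sigma<\sigma_0$,}
\begin{equation}
\boxed{\;\VD=\VCP=\frac{\langle v^{3/2}\rangle}{\langle v^{1/2}\rangle}.\;}
\label{main}
\end{equation}

To prove $\Vout\ge\VCP$, we let the direction $\xi$ in (\ref{parts}) depend on the phases, so that $x_j$ receives the weight $v(\phi_j)$. Such a direction has to be projected onto the unmeasured subspace, at a cost proportional to $q_j$. By (\ref{unc}), however, a protocol with $q_j>0$ leaves fluctuations in $p_j$, and the phase noise transfers them to the output. We show that this added noise outweighs the cost of the projection.

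In this subsection $V=\VCP$, and $\sigma$ is sufficiently small. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $V_x$ and $V_p$, and never on the protocol, the record or the number of copies. We use the abbreviations
\begin{gather*}
s=\sin^2\phi,\qquad A=bxp\sin2\phi,\\
\varrho=\frac{\sigma^2r^2}{1+\sigma^2r^2},\qquad
S=\frac{\sigma^2p^2}{1+\sigma^2r^2},\qquad T=\phi^2(S+\tanh^2A).
\end{gather*}
An overbar denotes the average over the sign of $\phi$ at fixed $r$ and $|\phi|$. The odd part of $U$ is $A$, so $\bar f=-f\tanh A$ for every $f$ that is odd in $\phi$. Expanding (\ref{VCP}) and using $(v-V)^2\ge0$, we get
\begin{equation}
\frac1V=a+b-2b\sigma^2+O(\sigma^4),\qquad
v-V\ge V-\frac{V^2}v\ge2bV^2(s-\sigma^2)-C\sigma^4 .
\label{expand}
\end{equation}

\paragraph{Estimates at a fixed phase-space point.}
We have
\[
U'=\phi/\sigma^2-b(x^2-p^2)\sin2\phi+2bxp\cos2\phi .
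\]
Consider first the region $\varrho\le\varrho_0$, with $\varrho_0$ so small that $\sigma^2r^2\le\min\{1,1/(4b)\}$ there. Then $\phi U'\ge\phi^2/(4\sigma^2)-4b^2\sigma^2x^2p^2$. The identities $\E_r[\phi U']=1$ and $\E_r[\phi^3U']=3\E_r\phi^2$ imply
\begin{equation}
\E_r\phi^{2n}\le C(\sigma^2+\sigma^4x^2p^2)^n,\qquad n=1,2.
\label{moments}
\end{equation}
We use $\tanh^2A\le1$ if $\sigma|xp|\ge1$, and $\tanh^2A\le4b^2x^2p^2\phi^2$ otherwise. Since $\sigma^4x^2p^2\le4\varrho S$, we find in this region
\begin{equation}
\begin{gathered}
\E_r[\phi^2\tanh^2A]\le C\varrho S,\qquad \E_rT\le C(\sigma^2+\varrho)S,\\
\E_r(v-V)^2\le C(\sigma^4+S),
\end{gathered}
\label{core}
\end{equation}
with constants independent of $\varrho_0$.

Next we show that for all $r$
\begin{equation}
\E_rs\ge\sigma^2+c\sigma^2\varrho-C\sigma^2S-C\sigma^4 .
\label{s}
\end{equation}
We may assume $\E_rs\le2\sigma^2$. Then $\alpha\ge1-4\sigma^2$ and $\beta^2\le8\sigma^2$, so (\ref{J}) gives $J\le k-b(r^2-5p^2)/4$. By convexity,
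\[
4\E_rs\ge1-\alpha^2\ge\frac1{1+J}\ge\frac1{1+k}+\frac{b(r^2-5p^2)}{4(1+k)^2}.
\]
This proves (\ref{s}) if $p^2\le r^2/10$. Otherwise $\varrho\le10S$, and the same inequality together with $\E_rs\ge0$ gives $\E_rs\ge\sigma^2-4\sigma^4-C\sigma^2\varrho$, which again implies (\ref{s}).

We also need a sharper bound on the largest eigenvalue of $H$,
\begin{equation}
H(r)\le h(r)\equiv\frac1V+C_0\sigma^4-c_0\min\{\sigma^3,\ \sigma^2p^2+\sigma^4r^2\},
\label{h}
\end{equation}
with suitable constants $C_0$ and $c_0$. Take a direction at angle $\vartheta$, and let $F,\alpha,\beta,y$ refer to the rotated coordinates $x_\vartheta,p_\vartheta$. If $F\le1-3\sigma^2$, the bound follows from (\ref{expand}). Otherwise $\alpha\ge1-3\sigma^2$ and $\beta^2\le6\sigma^2$, so that $p_\vartheta^2\le C(y^2+\sigma^2x_\vartheta^2)$. From (\ref{F}) we get
\[
1-F-2\sigma^2+8\sigma^4\ge c(\sigma^2y^2+\sigma^4x_\vartheta^2)
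\ge c(\sigma^2p_\vartheta^2+\sigma^4r^2).
\]
This suffices if $r^2\ge1/\sigma$. If $r^2<1/\sigma$, then $\E_r\phi^2\le C\sigma^2$ by (\ref{moments}), while $\E_r\sin^2(\phi-\vartheta)=(1-\alpha)/2\le3\sigma^2/2$. Hence $|\sin\vartheta|\le C\sigma$ and $p^2\le2p_\vartheta^2+C\sigma^2r^2$, which completes the proof of (\ref{h}).

\paragraph{Transfer of noise from $p$ to $x$.}
This effect is captured by the test function
\[
t(r,\phi)=-\omega U',\qquad \omega=\frac{\lambda\sigma^2p}{1+\sigma^2r^2},
\]
where $0<\lambda\le1$ will be fixed below. It obeys $\E_rt=0$. Let $\kappa=v-m$ with a constant $|m|\le V_x/2$. Using $\E_r[\kappa U']=\E_rv'=2b\E_r[v^2\sin2\phi]$, we obtain
\[
\E_r[-2\kappa\partial_xt]=4b\,\E_r\big[\lambda\kappa S(1-2s)+(v^2\partial_x\omega-\kappa x\omega)\sin2\phi\big].
\]
The first term contributes at least $\lambda\E_r[2bV_xS-CT]$. The second is odd in $\phi$, and $|\partial_x\omega|\le|x\omega|\le\lambda\sqrt S$. After the sign average its contribution is bounded in modulus by $C\lambda\sqrt S|\phi\tanh A|\le\lambda(bV_xS/2+CT)$. Moreover, $\E_rt^2\le\omega^2(\sigma^{-2}+2br^2)\le C\lambda^2S$. For all sufficiently small $\lambda$ we thus have
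\begin{equation}
\E_r[-2\kappa\partial_xt-t^2]\ge\lambda\,\E_r[bV_xS-C_1T],
\label{gain}
\end{equation}
where $C_1$ does not depend on $\lambda$.

To bound $\nabla t=-U'\nabla\omega-\omega\nabla U'$, note that $|\omega\nabla U'|\le C\sqrt{\varrho S}$ and $|\nabla\omega|\le C\sigma^2/(1+\sigma^2r^2)$. The even part of $U'\nabla\omega$ is therefore at most $C\sqrt S$ in modulus, and its odd part at most $C|\phi|$. Since $\E_rU'=0$,
\begin{equation}
|\E_r\nabla t|\le C\sqrt{\varrho S},\qquad |\overline{\nabla t}|^2\le C(S+T).
\label{grad}
\end{equation}

\paragraph{An inequality for a single copy.}
We now look at one copy and drop its index. In this step $\E$ may be conditioned, in addition to the record, on any information about the phases of the \emph{other} copies. We define
\[
\Lambda=\E\big[v-V+\lambda(bV_xS-C_1T)\big]
\]
and claim that, for a suitable fixed $\lambda$,
\begin{equation}
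\E[S+T]+\sigma^2q\le C\Lambda,\qquad \E(v-V)^2\le C(\Lambda+\sigma^4).
\label{single}
\end{equation}
The first inequality also implies $\Lambda\ge0$ and $|\E(v-V)|\le C\Lambda$.

By (\ref{expand}) and (\ref{s}) there is a constant $C_2$ such that
\[
Y(r)\equiv\E_r(v-V)+C_2\sigma^2S+C_2\sigma^4\ge c\sigma^2\varrho .
\]
Using (\ref{core}), we fix $\varrho_0$ so that $C_1\E_rT\le bV_xS/2$ for $\varrho\le\varrho_0$. For $\varrho>\varrho_0$ we have $\sigma^2\le CY$, and hence also $\E_rs\le CY$. Given $r$ and $\phi$ modulo $\pi$, the values $\phi+n\pi$ have weights proportional to $\Phi(\phi+n\pi)$. Summing this Gaussian series, separately for $s\le1/2$ and $s>1/2$, gives $\E_r\phi^2\le C(\E_rs+\sigma^2)$. Thus $\E_r[T+(v-V)^2]\le CY$ for $\varrho>\varrho_0$, and we fix $\lambda$ so that $\lambda C_1\E_rT\le Y/2$ there. Combining the two regions, we obtain
\begin{equation}
\begin{split}
\Lambda&\ge\E\big[\tfrac12Y+(\tfrac12\lambda bV_x-C_2\sigma^2)S\big]-C_2\sigma^4\\
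&\ge c\,\E\big[S+T+(v-V)^2+\sigma^2\varrho\big]-C\sigma^4 .
\end{split}
\label{almost}
\end{equation}
This proves the second inequality in (\ref{single}).

The first inequality is preserved under averaging, so we may fix all other phases. A Gaussian variable exceeds its standard deviation in modulus with probability at least $0.3$. Hence (\ref{unc}) gives
\begin{equation}
q\le C\,\E\min\{1,p^2\}\le C\sigma^{-2}\,\E[S+\sigma^2\varrho].
\label{q}
\end{equation}
If $\E\varrho\ge C_3\sigma^2$ with a large enough constant $C_3$, the last term of (\ref{almost}) can be absorbed and the claim follows.

It remains to treat $\E\varrho<C_3\sigma^2$. Given $\phi$, the point $r$ is Gaussian with some mean $r_\phi$ and covariance $\Sigma_\phi$. Completing the square shows that for any two phases
\[
r_\phi=r_\psi-\Sigma_\phi[M(\phi)-M(\psi)]r_\psi .
\]
By (\ref{unc}) the matrices $\Sigma_\phi$ are bounded and agree up to constant factors, so all $|r_\phi|$ agree up to constant factors as well. Since $|r|\ge|r_\phi|$ with probability at least $1/2$, our assumption forces $|r_\phi|\le C$. The $p$ components of the means then differ by at most $C\Sigma_{0,pp}^{1/2}$. Writing $\E^0$ for the average at $\phi=0$ and $\delta=\E^0p^2$, we conclude that
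\[
c\delta\le\E[p^2|\phi]\le C\delta,\qquad \E[p^2r^2|\phi]\le C\delta,\qquad V_xq\le\delta .
\]
The density of $\phi$ is proportional to $\Phi Z$, where $Z(\phi)=\E^0\exp[bs(x^2-p^2)-A]$. This function is periodic, equals one at $\phi=0$ and has a bounded logarithmic derivative. Hence $c\le Z\le C$, and
\begin{equation}
c\sigma^2\delta\le\E S\le C\sigma^2\delta,\qquad \E T\le C\sigma^4\delta .
\label{ST}
\end{equation}

Let $x_0=\E^0x$. The even part of $Z$ is
\[
\E^0\big[e^{bs(x^2-p^2)}\cosh A\big]
=\E^0e^{bsx^2}+O(s\delta)
=\sqrt{v/V_x}\;e^{bx_0^2sv/V_x}+O(s\delta).
\]
The first equality uses $\cosh A-1\le A^2\cosh A$ with $\E[A^2|\phi]\le Cs\delta$, and $1-e^{-bsp^2}\le bsp^2$ with $\E^0[p^2e^{bx^2}]\le C\delta$. The last estimate is H\"older's inequality, which applies because conditioning a Gaussian cannot increase its variance and so $2b\Sigma_{0,xx}\le2bV_x<1$. For the second equality we evaluate the Gaussian integral and replace $\Sigma_{0,xx}$ by $V_x$, from which it differs by at most $V_xq\le\delta$.

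The exponential factor is a non-decreasing function of $v$, and $\langle(v-V)\sqrt v\rangle=0$ by the definition of $V$. The leading term therefore contributes a non-negative amount to $\langle(v-V)Z\rangle$, and
\[
\E(v-V)\ge-C\delta\,\langle s|v-V|\rangle\ge-C\sigma^4\delta .
\]
With (\ref{ST}) this gives $\Lambda\ge c\sigma^2\delta$, which completes the proof of (\ref{single}).

\paragraph{Combining the copies.}
The measurement correlates the phases of different copies. We deal with this by going through the copies in order and marking some of them as \emph{active}. Let $\E_j$ denote the average given the record and the values $|\phi_i|$ of the active copies $i<j$. Copy $j$ is active if
\[
\E_jh(r_j)>1/V-\sigma^4 .
\]
For an active copy, (\ref{h}) and Markov's inequality show that $p_j^2\le\sigma$ and $r_j^2\le1/\sigma$ except with probability $C\sigma$. We put $m_j=\E_jv(\phi_j)-V$. Then (\ref{moments}) and (\ref{q}) give
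\begin{equation}
q_j,\quad \E_j\varrho,\quad \E_js,\quad |m_j|\ \le\ C\sigma .
\label{active}
\end{equation}

Write $e_j=(u_j,w_j)$. Let $\chi$ be the vector whose only nonzero entries are the $x$ components of the active copies,
\[
\chi_j=u_j[v(\phi_j)-V-m_j].
\]
Since $\E_j\chi_j=0$, these entries are uncorrelated, and $\E|Q\chi|^2=\sum_jq_j\E\chi_j^2$. We set
\[
g=Ve+\chi,\qquad \xi=Pg=g-Q\chi,\qquad \tau=\sum_ju_jt_j,
\]
where $t_j=t(r_j,\phi_j)$ for active copies and $t_j=0$ for all other modes. Activity depends only on earlier phases. Given $\mathbf r$, the terms of $\tau$ therefore have zero mean and are uncorrelated.

The set of active copies is determined by the active phases alone. If we condition on these, $\xi$ is constant, and (\ref{parts}) holds with $\mathcal W$ built from $W_{\phi_j}$ for active copies and from $W$ for inactive ones. We then have $-\nabla^2\ln\mathcal W\le G\le C$. Here $G$ is block diagonal, with blocks $M(\phi_j)$ for active copies, $h(r_j)$ for inactive copies and $1$ for vacuum modes.

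For $D=D_\xi+\tau$ we have $\E D=0$ and $\E[D\,e\cdot\mathbf r]=\E[e\cdot\xi]$. The inequality $\Var(e\cdot\mathbf r-D)\ge0$ now yields
\[
\Vout\ge\E\Big[2e\cdot\xi-\xi^TG\xi-2\xi\cdot\nabla\tau-\sum_ju_j^2t_j^2\Big].
\]
We insert $\xi=g-Q\chi$. The term linear in $Q\chi$ is $2d\cdot Q\chi$, where $d=Gg-e+\nabla\tau$. Because $\chi$ does not depend on the signs of the phases, we may replace $d$ by $\bar d$. Using $2\bar d\cdot Q\chi\ge-\sqrt\sigma|\bar d|^2-|Q\chi|^2/\sqrt\sigma$, we arrive at
\begin{equation}
\Vout-V\ge\sum_j\E\Big[B_j-\sqrt\sigma\,|\bar d_j|^2-\frac C{\sqrt\sigma}\,q_j\chi_j^2\Big],
\label{sum}
\end{equation}
where
\[
B_j=2e_j\cdot g_j-g_j^TG_jg_j-2u_jg_j\cdot\nabla t_j-u_j^2t_j^2-V|e_j|^2 .
\]

Every term of this sum is non-negative for small $\sigma$. For a vacuum mode, $B_j=V(1-V)|e_j|^2$, $|d_j|\le|e_j|$ and $\chi_j=0$. For an inactive copy, $\E_jB_j\ge V^2\sigma^4|e_j|^2$, $|d_j|^2\le C\sigma^6|e_j|^2$ and $\chi_j=0$. For an active copy we drop the index and write $\kappa=v-m$, so that
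\begin{multline*}
B=u^2\Big(v-V-\frac{m^2}v-2\kappa\partial_xt-t^2\Big)\\
+w^2V(1-VM_{pp})-2uwV(\kappa M_{xp}+\partial_pt).
\end{multline*}
We apply (\ref{single}) with the average $\E_j$. By (\ref{gain}) and $m^2\le C\sigma\Lambda$, the first bracket has mean at least $(1-C\sigma)\Lambda$. The second has mean at least $c$, because $M_{pp}=1/V_p+2bs$. For the third, (\ref{core}) and (\ref{grad}) give
\[
|\E_r[\kappa M_{xp}+\partial_pt]|\le C\sqrt{\varrho\,(S+\E_rT)}
\]
both for $\varrho\le\varrho_0$ and for $\varrho>\varrho_0$. Its mean is thus at most $C\sqrt{\sigma\Lambda}$ in modulus. Finally, (\ref{grad}), (\ref{single}) and (\ref{active}) imply
\begin{gather*}
\E_j|\bar d|^2\le Cw^2+Cu^2\,\E_j[m^2+S+T]\le C(w^2+\Lambda u^2),\\
q\,\E_j\chi^2\le Cu^2q(\Lambda+\sigma^4)\le C\sigma\Lambda u^2 .
\end{gather*}
An active copy therefore contributes at least
\[
(1-C\sqrt\sigma)\Lambda u^2+(c-C\sqrt\sigma)w^2-C\sqrt{\sigma\Lambda}\,|uw|\ \ge\ 0 .
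\]
Hence $\Vout\ge\VCP$ for every record of every protocol. Since CP approaches this value, (\ref{main}) is proved.

\section{Enhancement by other trigger strategies}
\label{sec:enhancement}

In the previous section we fixed the input state and considered weak, smooth noise. We now turn to two situations in which the earlier triggers can be outperformed.

\subsection{Unbalanced eight-port detection}

We begin with complete dephasing, that is, uniform $\Phi$. Let $\mathsf K(\mu)$ and $\mathsf E(\mu)$ be the complete elliptic integrals with parameter $\mu$. Triggering on $x$ gives
\begin{equation}
V_0=V_x\frac{\mathsf K(1-V_x/V_p)}{\mathsf E(1-V_x/V_p)},
\label{V0}
\end{equation}
which behaves as $V_x\ln(4\sqrt{V_p/V_x})$ for $V_p\gg V_x$.

To compare this with arbitrary protocols, we use rotational symmetry to write $W\propto\langle e^{-\ell r^2/2}\rangle$ with $\ell=a+b\cos2\phi$. Differentiation shows that
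\[
H(r)\le h_{\mathrm u}(r)\equiv\frac{\langle\ell e^{-\ell r^2/2}\rangle}{\langle e^{-\ell r^2/2}\rangle},
\]
the difference being a variance of $\ell$ times $rr^T$. By (\ref{CR}) we have to bound $\E h_{\mathrm u}(r_j)$.

Fixing $Q\mathbf r$ is the limit $\epsilon\to0$ of a Gaussian weight with covariance $\epsilon Q+P/\epsilon$. This is the covariance matrix of a quantum state, because the measured quadratures commute. If we fix the other phases and integrate out the other modes, the density of $r_j$ becomes proportional to $W\Pi$, where $\Pi$ is the Wigner function of a Gaussian state. Such a state is a mixture of displaced pure Gaussian states, and $h_{\mathrm u}$ is bounded and continuous. It thus suffices to consider pure $\Pi$, with principal variances $\eta$ and $1/\eta$.

The integral of $e^{-\ell r^2/2}\Pi$ equals $[(1+\eta\ell)(1+\ell/\eta)]^{-1/2}$ times a displacement factor that is non-increasing in $\ell$. Dropping this factor can only increase the mean of $\ell$. Hence $\E h_{\mathrm u}$ is at most the supremum over $\eta$ of the mean of $\ell$ under the weight $f_1f_2\,d\ell/\ell$ on $[1/V_p,1/V_x]$, where
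\[
f_1=\Big[\Big(1-\frac1{V_p\ell}\Big)(1-V_x\ell)\Big]^{-1/2},\qquad
f_2=\Big(\eta+\frac1\eta+\ell+\frac1\ell\Big)^{-1/2}.
\]

For a pure input this weight is invariant under $\ell\to1/\ell$. The mean of $\ell$ then equals the mean of $(\ell+1/\ell)/2$, and $f_2$ is a decreasing function of this quantity. Dropping $f_2$ gives the upper bound $\langle\ell^{1/2}\rangle/\langle\ell^{-1/2}\rangle=1/V_0$. By the same symmetry this is at least one, so it also covers the vacuum modes in (\ref{CR}). We conclude that
\begin{equation}
\boxed{\;\VD=V_x\frac{\mathsf K(1-V_x^2)}{\mathsf E(1-V_x^2)}\quad\text{for completely dephased pure states.}\;}
\label{pure}
\end{equation}

This result also limits mixed inputs. A protocol without vacuum ancillas has no intrinsic scale, and the substitution $r\to r/(V_xV_p)^{1/4}$ turns it into a protocol for a pure input. \emph{Every ancilla-free protocol therefore obeys $\Vout\ge V_0$.} This includes the homodyne schemes of \cite{Franzen06,Hage07,Marek07} with any trigger quadratures and thresholds. For large $V_p$ none of them produces any squeezing.

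Vacuum ancillas remove this limitation. Let $L=\ln(1/V_x)$. We first derive a bound that holds for all $V_p$. We have $f_1\ge1$ on $[V_x,1/V_x]$, and $f_1\le[(1-V_x)(1-V_x\ell)]^{-1/2}$ on $[1,1/V_x]$. Using the symmetry of $f_2$, the mean of $\ell$ is at most
\[
1+\frac{\int_1^{1/V_x}\ell(1-V_x\ell)^{-1/2}f_2\,d\ell/\ell}{2\sqrt{1-V_x}\int_1^{1/V_x}f_2\,d\ell/\ell}
\le1+\frac1{V_xL}.
\]
In the last step we dropped $f_2$, which decreases on this interval while $\ell(1-V_x\ell)^{-1/2}$ increases.

This bound is reached asymptotically by the eight-port trigger of Section \ref{sec:setup} with a small but nonzero $\eta$. For uniform $\Phi$ and $\mu=1-\Delta_0/\Delta_1$, Eq.~(\ref{Veta}) gives
\[
\frac1\varpi=\frac{\mu\mathsf K(\mu)}{\mathsf E(\mu)-(1-\mu)\mathsf K(\mu)}
=\frac12\ln\frac{16\Delta_1}{\Delta_0}+o(1)\qquad(\mu\to1).
\]
For $\eta\le1$ we have $\eta V_x\le\Delta_0/\Delta_1\le(V_x+\eta)^2$, whatever the value of $V_p$. We choose $\eta=V_x/L$ and use $V_\eta\le(V_x+\eta)/\varpi$. As $V_x\to0$ we obtain, uniformly in $V_p\ge1/V_x$,
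\begin{equation}
\boxed{\;\frac{V_xL}{1+V_xL}\le\VD\le V_\eta\le V_x\Big[L+\tfrac12\ln L+O(1)\Big].\;}
\label{mixed}
\end{equation}
The unbalanced trigger is thus asymptotically optimal, and to leading order the excess anti-squeezing has no effect. Its weak measurement of $p$ rejects the large excursions that a trigger on $x$ alone accepts. The filter itself is known \cite{Eisert06,Campbell12}. What is new here is its optimality and its advantage over all ancilla-free protocols, which grows without bound with $V_p$. For example, with $V_x=0.1$ and $V_p=10^3$, Eq.~(\ref{V0}) gives $0.60$, while Eq.~(\ref{Veta}) with $\eta=0.03$ gives $0.51$.

The same scaling holds for Gaussian noise of any fixed width, up to factors that depend only on $\sigma$. Folded modulo $\pi$, the density $\Phi$ is smooth and bounded away from zero. Hence $W$ and $\varpi$ differ from their values for uniform noise by bounded factors. In polar coordinates $(|r|,\vartheta)$,
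\[
W\propto e^{-r^2/2V_p}\int_0^\pi\Phi(\vartheta+\psi)\,e^{-br^2\cos^2\psi}\,d\psi .
\]
Angular derivatives act only on $\Phi$. Radial derivatives with respect to $\ln|r|$ bring down powers of $br^2\cos^2\psi$, whose first two moments under the integrand are bounded. Together with $H\le1/V_x$ this gives $H\le1/V_p+\min\{2b,C/r^2\}$. On the other hand, $h_{\mathrm u}\ge1/V_p+c\min\{b,1/r^2\}$. Thus $H\le Ch_{\mathrm u}$, with $C$ depending only on $\sigma$, and the above bounds carry over.

For every $\sigma>0$, therefore, $\VD$ is of order $V_x\ln(1/V_x)$ as $V_x\to0$, and the unbalanced trigger attains this order. Ancilla-free protocols remain limited to order $V_x\ln(V_p/V_x)$. Vacuum projection has $\varpi=\langle\cos^2\phi\rangle$, so its output variance does not tend to zero at all.

\subsection{Conditioning on large outcomes}

The bound (\ref{floor}) assumes that all phases can occur. Suppose instead that the support of the phase distribution, taken modulo $\pi$, has a gap. An example is any noise with $|\phi|\le\phi_{\max}<\pi/2$. We show that \emph{a single copy can then be converted into a state arbitrarily close to the original one, so that $\VD=V_x$}. The setup is the tap measurement that Heersink \emph{et al.} \cite{Heersink06} used against displacement noise. The usefulness of nonzero trigger values has also been noted in \cite{Moore26}.

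Let $\phi_0$ be an endpoint of the gap, and let $\phi_1$ lie inside the gap, closer to $\phi_0$ than to the other endpoint. We tap off a fraction $R$ of the beam and measure the quadrature that would be anti-squeezed for $\phi=\phi_1$. Its variance is
\[
V_{\mathrm{tap}}(\phi)=1-R+R\,[V_p-(V_p-V_x)\sin^2(\phi-\phi_1)].
\]
The function $u(\phi)=1/V_{\mathrm{tap}}(\phi)-1/V_{\mathrm{tap}}(\phi_0)$ is non-negative on the support, vanishes there only at $\phi_0$, and has $u'(\phi_0)\ne0$. Given an outcome $y$, the phase distribution is proportional to $V_{\mathrm{tap}}^{-1/2}e^{-\zeta u}\Phi$, where $\zeta=y^2/2$. Its weight outside any neighbourhood of $\phi_0$ is exponentially small in $\zeta$.

For given $\phi$ and $y$ the transmitted state is Gaussian. Its covariance $\gamma_R(\phi)$ is continuous in $\phi$, does not depend on $y$, and tends to $\gamma(\phi)$ as $R\to0$. Its mean is $y\,n(\phi)$ with a smooth vector function $n$. A large outcome thus fixes the phase, but it also amplifies the random displacement, and we have to show that the first effect wins.

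Near $\phi_0$, $n$ is a Lipschitz function of $u$. At fixed $R$ the variance of the displacement is therefore at most $C\zeta\Var u+o(1)$. Now $d\,\E u/d\zeta=-\Var u$, so that
\[
\int_0^\infty\Var u\;d\zeta\le\max u<\infty .
\]
Hence there is a sequence $\zeta\to\infty$ along which $\zeta\Var u\to0$. We accept outcomes in a narrow window around a corresponding value of $y$, remove the mean displacement and rotate by $-\phi_0$. The output approaches a centred Gaussian state with the rotated covariance $\gamma_R(\phi_0)$, both in trace norm and in its second moments. For small $R$ this state is arbitrarily close to the original one, as claimed.

None of the protocols (\ref{Veta}) achieves this, even with infinitely many copies. The success probability decreases exponentially in $y^2$, however, so that complete recovery is mainly a matter of principle.

\section{Conclusions}
\label{sec:conclusions}

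We analyzed the purification/distillation of phase-diffused squeezed states over the whole class of passive Gaussian protocols. For smooth, strictly positive phase distributions, part of the squeezing is lost irreversibly. For weak Gaussian noise, conjugate purification is exactly optimal in the limit of many copies. For completely dephased pure states the same holds for triggering on the quadrature to be squeezed. For strongly squeezed mixed states, an unbalanced eight-port trigger makes the distillable squeezing independent of the anti-squeezing to leading order, which no ancilla-free protocol can do. If the phase distribution has a gap, the state can be recovered from one copy. The ultimate limit therefore depends on the form of the phase noise as well as on its strength.

Our proof establishes the threshold $\sigma_0$ but does not give its numerical value. At intermediate noise strengths $\VD$ is enclosed by (\ref{floor}) and (\ref{Veta}), and its exact value remains open, as does the best trade-off with the success probability. We also assumed independent phase shifts, so our bounds do not apply to quantum channel probing \cite{Hage07}, which exploits correlations between successive copies.

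\end{document}
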